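\documentclass[a4paper]{llncs}
\usepackage{amsfonts,amsmath}

\newtheorem{Question}{Question}
\title{An Insertion Problem for Square-free Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the online Thue game one player chooses positions in a word and the other inserts letters there, trying to keep the word square-free. Twelve letters are known to suffice for an endless play, and it has been conjectured, in the language of complete bifurcate trees, that five do. We disprove this conjecture: over five letters a square of period at most $15$ can be forced within $722$ rounds.
\end{abstract}

\section{Introduction}

The avoidance of repetitions is among the oldest subjects in combinatorics on words. A {\em square} is a word $xx$ with $x$ non-empty, and we call $|x|$ its {\em period}. A word is {\em square-free} if none of its factors is a square. The subject begins with the following result of A.~Thue \cite{T06}:

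\begin{theorem}\label{thm:thue}
There exist arbitrarily long square-free words over three letters.
\end{theorem}

J.~Grytczuk, P.~Szafruga and M.~Zmarz \cite{GSZ} asked what remains of Theorem~\ref{thm:thue} when an opponent decides where the word grows. Their {\em online Thue game} starts from the empty word. In each round Bob chooses a factorization $w=uv$ of the current word, where $u$ and $v$ may be empty. Alice then chooses a letter $x$, and the current word becomes $uxv$. Alice loses as soon as the current word contains a square.

The same problem was studied in different terms by M.~D\c{e}bski, J.~Grytczuk and B.~Pawlik \cite{DGP}. A {\em complete bifurcate tree} is a rooted tree of square-free words in which every word $w$ has, for each of its $|w|+1$ factorizations $w=uv$, a child of the form $uxv$ with $x$ a letter. Thus such a tree records a strategy with which Alice never loses. They conjectured that the following question has a positive answer:

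\begin{Question}\label{que:five}
Does there exist a complete bifurcate tree over an alphabet of five letters? Equivalently, can Alice play the online Thue game forever with five letters?
\end{Question}

It is observed in \cite{GSZ} that Alice loses with four letters. She can play forever with twelve \cite{GSZ,DGP}; this rests on the nonrepetitive colorings of outerplanar graphs found in \cite{BV,KP}. Bounds for the corresponding game on cycles, trees and partial $k$-trees were obtained by B.~Keszegh and X.~Zhu \cite{KZ}.

If Alice may choose the positions herself, then five letters do suffice, whatever the square-free word she starts from. Indeed, E.\,K.~Hng and S.~Rathke \cite{HR} recently proved that over five or more letters every square-free word admits a square-free extension by one inserted letter. Over three letters this is false \cite{GKN}.

In this paper we prove that the answer to Question~\ref{que:five} is negative. Bob wins over five letters within $722$ rounds, even if only squares of period at most $15$ count against Alice. The proof uses no computer search. Its main point is that two adjacent palindromes of length three on disjoint letters force a definite third one, so that Alice is driven along a periodic word. The same conclusion holds for doubly infinite words and for circular words. The least number of letters with which Alice can play forever therefore lies between $6$ and $12$; we do not determine its exact value.

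For standard terminology on words we refer to \cite{LO}. The empty word is denoted by $\varepsilon$ and the reversal of a word $w$ by $w^{\sim}$.

\section{Ternary words}

Only short squares will play a role, so we use the following weakening of square-freeness.

\begin{definition}
A word is admissible if it contains no square of period at most~$15$.
\end{definition}

Every word of length $4$ over two letters contains a square of one of the forms $xx$ and $xyxy$, with $x\neq y$. We use this in two ways. First, every factor of length $4$ of an admissible word over three letters contains all three letters. Second, if $X$ and $Y$ are non-empty words with $|X|+|Y|\leq 15$, then no product of four words from $\{X,Y\}$ is admissible.

The next two lemmas are finite forms of facts which go back to Thue \cite{T12} (see also \cite{Be}). We include proofs because we need the bounds on lengths and periods. In both lemmas $a,b,c$ are any three distinct letters.

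\begin{lemma}\label{lemma:pair}
Every admissible word over $\{a,b,c\}$ of length at least $24$ has the factor $ab$.
\end{lemma}

\begin{proof}
Suppose that $y$ is such a word without the factor $ab$. The letter $b$ occurs at least six times in $y$. Between two consecutive occurrences of $b$ lies a non-empty admissible word over $\{a,c\}$ which does not end in $a$, that is, one of $c$, $ac$, $cac$. Hence $y$ has a factor $B_1B_2B_3B_4B_5$ with
$$B_i\in\{cb,\ acb,\ cacb\}.$$
Every $B_i$ ends in $cb$, so $B_i\neq cb$ for $i\geq 2$. Thus $B_2B_3B_4B_5$ is a product of four words from $\{acb,cacb\}$, and it is not admissible.
\qed\end{proof}

\begin{lemma}\label{lemma:pal}
Every admissible word over $\{a,b,c\}$ of length at least $60$ has at least one of the factors $aba$ and $bcb$.
\end{lemma}

\begin{proof}
Suppose that $y$ is such a word with neither factor. In $y$, the factor $ab$ can be followed only by $c$, and $bc$ only by $a$.

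Let $z$ be a suffix of $y$ which begins with $ab$ and has length at least $6$. Then $z$ begins with $abca$. Its fifth letter is not $b$, for then $z$ would begin with $abcabc$. So the fifth letter is $c$. The sixth is $b$, since $caca$ is a square. Hence $z$ begins with
$$R=abcacb.$$

We claim that if $|z|\geq 12$, then $z$ begins with $Rc\cdot ab$ or with $Rac\cdot ab$. There are two cases, according to the letter following $R$.

\vspace{2mm}
\noindent
Case 1. The word $z$ begins with $Rc$.

Since $Rc$ ends in $bc$, the next letter is $a$. Since $Rcac=a(bcac)^2$, the letter after that is $b$.

\vspace{2mm}
\noindent
Case 2. The word $z$ begins with $Ra$.

If the next letter were $b$, then the suffix of $z$ following $R$ would begin with $ab$ and have length at least $6$. Then $z$ would begin with the square $RR$. So $z$ begins with $Rac$. Since $Racb=abc(acb)^2$, the next letter is $a$. Since $acac$ is a square, the letter after that is $b$. This proves the claim.

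\vspace{2mm}
By Lemma~\ref{lemma:pair}, some suffix of $y$ of length at least $38$ begins with $ab$. As $|Rc|=7$, $|Rac|=8$ and $38-3\cdot 8\geq 12$, the claim can be applied four times in succession. Therefore $y$ contains a product of four words from $\{Rc,Rac\}$, and it is not admissible.
\qed\end{proof}

\section{Preliminary Lemmas}

From now on $A$ is an alphabet of five letters and $N=60$.

\begin{definition}
Let $W_0$ be the set of admissible words over $A$. For $n\geq 0$, let $W_{n+1}$ be the set of all $w\in W_0$ such that for every factorization $w=uv$ there is a letter $x\in A$ with $uxv\in W_n$.
\end{definition}

Thus $w\in W_n$ means that Alice, starting from $w$, can keep the word admissible for $n$ rounds. If $w\notin W_{n+1}$, then either $w$ is not admissible, or Bob has a move after which every answer of Alice lies outside $W_n$. By induction, from a word outside $W_n$ Bob can force a non-admissible word to appear within $n$ rounds.

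\begin{lemma}\label{lemma:closure}
For every $n\geq 0$ one has $W_{n+1}\subseteq W_n$. Moreover, $W_n$ is closed under taking factors, under reversal, and under permutations of $A$.
\end{lemma}

\begin{proof}
All assertions hold for $n=0$. The inclusion and the invariance under reversal and permutations pass from $n$ to $n+1$ directly by the definition.

Suppose that $W_n$ is closed under taking factors, and let $pwq\in W_{n+1}$. Then $w\in W_0$. If $w=uv$, there is a letter $x$ with $puxvq\in W_n$, and hence $uxv\in W_n$. Thus $w\in W_{n+1}$.
\qed\end{proof}

The next lemma describes what Bob gains by choosing the same position many times. It is an online counterpart of the use of fans in lower bounds for nonrepetitive colorings of graphs (cf.~\cite{BV}).

\begin{lemma}\label{lemma:fan}
If $u\in W_{n+N}$, then there is an admissible word $y$ of length $N$ such that $uv\in W_n$ for every factor $v$ of $y$.
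\end{lemma}

\begin{proof}
Apply the definition $N$ times, always at the position immediately after $u$. We obtain letters $x_1,\ldots,x_N$ such that
$$u\,x_jx_{j-1}\cdots x_1\in W_{n+N-j}\subseteq W_n\qquad (0\leq j\leq N).$$
Let $y=x_N\cdots x_1$. It is a factor of a word of $W_n$, so it is admissible. A non-empty factor of $y$ has the form $v=x_j\cdots x_i$ with $i\leq j$. Then $uv$ is a prefix of $ux_j\cdots x_1$, and $uv\in W_n$ by Lemma~\ref{lemma:closure}.
\qed\end{proof}

\begin{lemma}\label{lemma:force}
Let $a,b,c,d,e$ be the five letters of $A$ in any order, and suppose that $u\in W_{n+N}$ ends in $aba$. Then:
\begin{itemize}
\item[i)] $u\,cd\in W_n$;
\item[ii)] $u\,cdc\in W_n$ or $u\,ded\in W_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be the word given by Lemma~\ref{lemma:fan}. The words $ua$ and $ub$ end in the squares $aa$ and $abab$, so neither $a$ nor $b$ occurs in $y$. Hence $y$ is an admissible word of length $60$ over $\{c,d,e\}$. It has the factor $cd$ by Lemma~\ref{lemma:pair}, and one of the factors $cdc$ and $ded$ by Lemma~\ref{lemma:pal}.
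\qed\end{proof}

\section{Main results}

Part ii) of Lemma~\ref{lemma:force} leaves Alice a choice between two palindromes. We remove this choice by letting Bob play at both ends of a word.

\begin{proposition}\label{prop:return}
If $a,b,c,d$ are distinct letters of $A$, then $aba\,cdc\,aba\notin W_{2N}$.
\end{proposition}

\begin{proof}
Suppose that $u=aba\,cdc\,aba$ belongs to $W_{2N}$. By Lemma~\ref{lemma:force}\,i), $u\,cd\in W_N$. Since $u=u^{\sim}$, Lemma~\ref{lemma:closure} gives $dc\,u\in W_N$. This word also ends in $aba$, so a second application of Lemma~\ref{lemma:force}\,i) gives $dc\,u\,cd\in W_0$. However,
$$dc\,u\,cd=d\,(cabacd)^2$$
is not admissible.
\qed\end{proof}

We now identify $A$ with $\mathbb{Z}/5\mathbb{Z}$. For every integer $i$, let $P_i$ be the palindrome of length three whose outer letters are $i$ and whose middle letter is $i+2$. Thus $P_{i+5}=P_i$ and
$$P_0=020,\quad P_1=131,\quad P_2=242,\quad P_3=303,\quad P_4=414.$$
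The words $P_i$ and $P_{i+1}$ have no letter in common.

\begin{proposition}\label{prop:next}
Let $n\geq 2N$. If $u\in W_{n+N}$ ends in $P_iP_{i+1}$, then $uP_{i+2}\in W_n$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma:force}\,ii) with
$$(a,b,c,d,e)=(i+1,\ i+3,\ i,\ i+2,\ i+4).$$
Here $aba=P_{i+1}$, $cdc=P_i$ and $ded=P_{i+2}$. Hence $uP_i\in W_n$ or $uP_{i+2}\in W_n$. In the first case the suffix $P_iP_{i+1}P_i$ of $uP_i$ would belong to $W_n\subseteq W_{2N}$, contrary to Proposition~\ref{prop:return}.
\qed\end{proof}

\begin{theorem}\label{thm:game}
In the online Thue game over five letters, Bob can force a square of period at most $15$ to appear within $722$ rounds, even if longer squares are ignored.
\end{theorem}

\begin{proof}
Since $722=12N+2$, we must show that $\varepsilon\notin W_{12N+2}$. Suppose the contrary. After two insertions we obtain a word $ab\in W_{12N}$, where $a$ and $b$ are distinct letters.

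We first show that $W_{11N}$ contains a palindrome of length three. Apply Lemma~\ref{lemma:fan} to $u=ab$ with $n=11N$. The resulting word $y$ does not contain $b$. If it contains $a$, then $aba\in W_{11N}$. Otherwise $y$ is a word over the three remaining letters, and by Lemma~\ref{lemma:pal} it has a palindromic factor $v$ of length three. Then $abv\in W_{11N}$, and so $v\in W_{11N}$.

The palindrome just found is admissible, so it has two distinct letters. By Lemma~\ref{lemma:force}\,ii), we can append to it a palindrome of length three on two other letters and obtain a word of $W_{10N}$. Since $W_{10N}$ is closed under permutations of $A$, it follows that
$$P_0P_1=020\,131\in W_{10N}.$$

Now apply Proposition~\ref{prop:next} with $n=9N,8N,\ldots,2N$ in turn. This gives
$$P_0P_1\cdots P_j\in W_{(11-j)N}\qquad (1\leq j\leq 9).$$
In particular $P_0P_1\cdots P_9$ is admissible. But
$$P_0P_1\cdots P_9=(020\,131\,242\,303\,414)^2$$
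is a square of period $15$, a contradiction.
\qed\end{proof}

\begin{theorem}\label{thm:tree}
There is no complete bifurcate tree over an alphabet of at most five letters.
\end{theorem}

\begin{proof}
We may regard the alphabet as a subset of $A$. Let $T$ be the set of words occurring in such a tree. They are square-free, so $T\subseteq W_0$. By completeness, $T\subseteq W_n$ implies $T\subseteq W_{n+1}$. Hence $W_{722}$ is non-empty, and by Lemma~\ref{lemma:closure} it contains $\varepsilon$. This contradicts Theorem~\ref{thm:game}.
\qed\end{proof}

\section{The case of doubly infinite and circular words}

Complete bifurcate trees of doubly infinite words over twelve letters are constructed in \cite{DGP}. The game on circular words is the online nonrepetitive coloring of cycles considered in \cite{KZ}. For both kinds of words, a {\em position} is a place between two consecutive letters. A factor of a circular word is a word read along consecutive letters, using each of them at most once.

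\begin{definition}
A non-empty family $\mathcal F$ of doubly infinite words, or of non-empty circular words, is complete if for every $w\in\mathcal F$ and every position of $w$, some letter can be inserted at that position so that the resulting word belongs to $\mathcal F$.
\end{definition}

\begin{theorem}
Every complete family over at most five letters has a member containing a square of period at most $15$.
\end{theorem}

\begin{proof}
Suppose that $\mathcal F$ is a complete family over $A$ with no such member. Fix $w\in\mathcal F$ and a position of $w$. Let $T$ be the set of finite words whose insertion at this position produces a member of $\mathcal F$.

Then $\varepsilon\in T$. Each word of $T$ is a factor of a member of $\mathcal F$, so $T\subseteq W_0$. If $uv\in T$, then by completeness $uxv\in T$ for some letter $x$. By induction, $T\subseteq W_n$ for all $n$. In particular $\varepsilon\in W_{722}$, which contradicts Theorem~\ref{thm:game}.
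\qed\end{proof}

\begin{thebibliography}{99}

\bibitem{BV}
Bar\'at, J., Varj\'u, P.P.: On square-free vertex colorings of graphs. Studia Sci. Math. Hungar. 44, 411--422 (2007)

\bibitem{Be}
Berstel, J.: Axel Thue's papers on repetitions in words: a translation. Publications du LaCIM 20, Universit\'e du Qu\'ebec \`a Montr\'eal (1995)

\bibitem{DGP}
D\c{e}bski, M., Grytczuk, J., Pawlik, B.: Extensions and reductions of square-free words. arXiv:2209.08507 (2022)

\bibitem{GKN}
Grytczuk, J., Kordulewski, H., Niewiadomski, A.: Extremal square-free words. Electron. J. Combin. 27(1), P1.48 (2020)

\bibitem{GSZ}
Grytczuk, J., Szafruga, P., Zmarz, M.: Online version of the theorem of Thue. Inform. Process. Lett. 113, 193--195 (2013). arXiv:1204.6687

\bibitem{HR}
Hng, E.K., Rathke, S.: No extremal square-free words over alphabets of size at least~5. arXiv:2608.10591 (2026)

\bibitem{KZ}
Keszegh, B., Zhu, X.: A note about online nonrepetitive coloring $k$-trees. Discrete Appl. Math. 285, 108--112 (2020)

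\bibitem{KP}
K\"undgen, A., Pelsmajer, M.J.: Nonrepetitive colorings of graphs of bounded tree-width. Discrete Math. 308, 4473--4478 (2008)

\bibitem{LO}
Lothaire, M.: Combinatorics on Words. Addison-Wesley, Reading (1983)

\bibitem{T06}
Thue, A.: \"Uber unendliche Zeichenreihen. Norske Vid. Selsk. Skr. I Mat.-Nat. Kl. 7, 1--22 (1906)

\bibitem{T12}
Thue, A.: \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen. Norske Vid. Selsk. Skr. I Mat.-Nat. Kl. 1, 1--67 (1912)

\end{thebibliography}

\end{document}
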